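\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\N}{\mathbb{N}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\bfs}{{\bf s}}
\newcommand{\bft}{{\bf t}}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Ider}{IDer}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\height}{ht}

\newtheorem*{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[subsection]
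\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{question}[thm]{Question}
\newcommand{\numero}{\medskip\refstepcounter{thm}\noindent{\bf \thethm\ }}

\title{When is a ring of differential operators the enveloping algebra of its Hasse--Schmidt derivations?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Narv\'aez Macarro proved that the enveloping algebra of the Hasse--Schmidt derivations of a HS-smooth algebra maps isomorphically, as a filtered algebra, onto the ring of differential operators. We determine all algebras essentially of finite type over a field of positive characteristic, reduced or not, for which this conclusion holds. They are characterized by a condition on derivations that we call HS-modularity. It allows non-integrable derivations, and it holds for finite modular field extensions and for all affine group schemes of finite type over a perfect field.
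\end{abstract}

\section*{Introduction}

In positive characteristic, derivations do not generate the ring $\DD_{A/k}$ of differential operators of a $k$-algebra $A$, even when $A$ is a polynomial ring. Hasse--Schmidt derivations are the natural substitute. Narv\'aez Macarro \cite{N2} built from them a filtered \emph{enveloping algebra} $\UU_{A/k}$, with a canonical map
$$\upsilon:\UU_{A/k}\longrightarrow \DD_{A/k}.$$
His main result \cite[Theorem 3.4.6]{N2} says that $\upsilon$ is an isomorphism of filtered algebras if $A$ is \emph{HS-smooth}, that is, if $\Der_k(A)$ is projective of finite rank and all derivations are integrable.

We show that this hypothesis can be weakened, and we find the exact condition over a field of characteristic $p>0$. Let $q=p^e$. A $q$-integrable derivation $\delta$ induces a $k$-derivation $\delta^{[q]}:f^q\mapsto\delta(f)^q$ of $k[A^q]$, and these derivations form an $A^q$-module $M_e$. We call $A$ \emph{HS-modular} if, for every $e\geq0$,
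$$M_e\ \text{is projective over}\ A^q\quad\text{and}\quad A\otimes_{A^q}M_e\xrightarrow{\ \sim\ }\Der_k(k[A^q],A).$$

\begin{mainthm}
Let $A$ be any algebra essentially of finite type over a field $k$ of characteristic $p>0$. Then $\upsilon$ is an isomorphism of filtered algebras if and only if $A$ is HS-modular. The ``if'' part holds over any ring $k$ of characteristic $p$, for all noetherian $A$ which are finite over $k[A^p]$.
\end{mainthm}

The theorem has the following consequences.
\begin{itemize}
\item[-)] The map $\upsilon$ is an isomorphism for every affine group scheme of finite type over a perfect field. The non-reduced ones are never HS-smooth.
\item[-)] For a finite purely inseparable field extension, $\upsilon$ is an isomorphism exactly when the extension is modular in the sense of Sweedler \cite{Sw}. This explains our terminology.
\item[-)] For generically smooth algebras, the converse of Narv\'aez Macarro's theorem holds.
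\end{itemize}
The proof also shows that, for normal $\mathbb{Q}$-Gorenstein varieties over a perfect field, the surjectivity of $\gr\upsilon$ alone implies HS-smoothness.

\medskip
The closest earlier converse is \cite[Theorem (2.14)]{N1}. It \emph{assumes} that $\Der_k(A)$ is projective, and characterizes integrability in terms of $\gr\DD_{A/k}$. Integrability for algebras with a $p$-basis is studied in \cite{T2}. In characteristic $0$, the algebra $\UU_{A/k}$ is the Lie--Rinehart enveloping algebra of $\Der_k(A)$ \cite{N3}. The surjectivity of $\gr\upsilon$ is then the hypothesis of Nakai's conjecture, and it holds when $\Der_k(A)$ is projective \cite{Be,Re}. A singular complex surface with this last property was announced in \cite{Op}.

The delicate point in the ``only if'' part is the following. A combination of differential operators may have smaller order than its terms, so the fiber of $\DD_{A/k}$ at a point can a priori be much smaller than the fiber of $\gr\DD_{A/k}$. We use Cartier operators to prove that, over a discrete valuation ring, this loss of order is bounded. On the other hand, the injectivity of $\upsilon$ turns the graded ring of each fiber into a Hopf algebra. The Hilbert series of such algebras are so constrained that a bounded loss must be zero.

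\medskip
Section 1 fixes notations and collects the results that we quote. In section 2 we find generators of $\gr\UU_{A/k}$ without any integrability hypothesis, and we introduce HS-modular algebras. Section 3 contains the proofs of both implications, their consequences and some open questions.

\section{Notations and preliminaries}

\subsection{Notations}

Throughout, $k$ is a commutative ring of prime characteristic $p$, and $A$ is a noetherian commutative $k$-algebra which is finite over $k[A^p]$. The letter $q$ always stands for $p^e$. We write $A^q$ for the ring of $q$-th powers and $A_e:=k[A^q]$. Modules of operators are regarded as left $A$-modules.

We write $\DD=\DD_{A/k}$. The module of operators of order $\leq n$ is $\DD^n=\Hom_A(\PP^n,A)$, where $\PP^n$ is the module of principal parts. Put $\ad(f)P=Pf-fP$ and $\DD^{(e)}=\End_{A_e}(A)$. Since $\ad(f)^q=\ad(f^q)$, we have
$$\DD^{q-1}\subset\DD^{(e)},\qquad \DD=\textstyle\bigcup_e\DD^{(e)}.$$
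The modules $\DD^n$ and $\DD^{(e)}$ are finitely generated and commute with localization.

We identify the symbol of $P\in\DD^n$ with the symmetric multiderivation $(f_1,\dots,f_n)\mapsto\ad(f_1)\cdots\ad(f_n)P$. Let $K$ be a residue field of $A$ and $W=\Der_k(A,K)$. Reduction of symbols gives an algebra map from $\gr\DD$ to the divided power algebra $\Gamma_K(W)$, which is the graded dual of $\Sym(K\otimes\Omega_{A/k})$. It turns $\ad(f)$ into the contraction with $df$ (see \cite{N1}).

\subsection{The enveloping algebra}\label{ss:env}

Let $\Delta\subset\N^r$ be a co-ideal, i.e.\ a non-empty subset closed under decreasing coordinates. Let $A[[\bfs]]_\Delta$ be the quotient of $A[[s_1,\dots,s_r]]$ by the monomials $\bfs^\alpha$ with $\alpha\notin\Delta$. A \emph{HS-derivation} on $\Delta$ is a series $D=\sum_{\alpha\in\Delta}D_\alpha\bfs^\alpha$ of $k$-linear endomorphisms of $A$ with
$$D_0=\mathrm{Id},\qquad D_\alpha(fg)=\sum_{\beta+\gamma=\alpha}D_\beta(f)D_\gamma(g).$$
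These series form a group, which acts on the ring $A[[\bfs]]_\Delta$. We denote by $\ell(D)$ the order of the series $D-1$, and by $D\boxtimes E$ the product of $D$ and $E$ written in disjoint variables. A \emph{substitution map} is an $A$-algebra map $\varphi:A[[\bfs]]_\Delta\to A[[\bft]]_\nabla$ with $\varphi(s_i)\in\langle\bft\rangle$. It transforms $D$ into the HS-derivation $\varphi\bullet D=\sum\varphi(\bfs^\alpha)D_\alpha$. We have
\begin{equation}\label{eq:frob}
D_{q\alpha}(f^q)=D_\alpha(f)^q,\qquad D_\beta(f^q)=0\ \text{ if }\ q\nmid\beta .
\end{equation}

A derivation $\delta$ is \emph{$m$-integrable} if $\delta=D_1$ for a HS-derivation $D$ on $\{0,\dots,m\}$, called an \emph{$m$-integral} of $\delta$. Such derivations form an $A$-module $\Ider_k(A;m)$. We put $L_e=\Ider_k(A;q)$. By a theorem of Tirado Hern\'andez \cite[Theorem 4.1]{T1},
\begin{equation}\label{eq:leaps}
L_e=\Ider_k(A;pq-1).
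\end{equation}
The algebra $A$ is HS-smooth if $L_0$ is projective and $L_e=L_0$ for all $e$.

The enveloping algebra $\UU=\UU_{A/k}$ is generated by $A$ and symbols $T_{D,\alpha}$. In terms of $T(D)=\sum T_{D,\alpha}\bfs^\alpha$, its relations are $T_{D,0}=1$ and
$$T(DE)=T(D)T(E),\qquad T(D)f=D(f)T(D),\qquad T(\varphi\bullet D)=\varphi\bullet T(D).$$
The element $T_{D,\alpha}$ only depends on the truncation $D'$ of $D$ to $\{\beta\leq\alpha\}$. Giving it the weight $\lfloor|\alpha|/\ell(D')\rfloor$, and giving $A$ the weight $0$, defines the filtration $(\UU^n)$. The map $\upsilon:T_{D,\alpha}\mapsto D_\alpha$ is filtered. It is a filtered isomorphism if and only if $\gr\upsilon$ is bijective. We use two groups of results from \cite{N2}.
\begin{itemize}
\item[(U1)] (3.3.8 and 3.4.2 in \cite{N2}.) The ring $\gr\UU$ is commutative. If $D$ is an $m$-integral of $\delta$ and $n\leq m$, the class $\chi_n(\delta)\in\gr^n\UU$ of $T_{D,n}$ only depends on $\delta$. In degrees $\leq m$ one has
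$$\textstyle\chi_n(a\delta)=a^n\chi_n(\delta),\qquad \chi_n(\delta+\delta')=\sum_{i+j=n}\chi_i(\delta)\chi_j(\delta'),$$
and $\chi_i(\delta)\chi_j(\delta)=\binom{i+j}{i}\chi_{i+j}(\delta)$. The image of $\chi_n(\delta)$ in $\gr\DD$ is $\gamma_n(\delta):(f_1,\dots,f_n)\mapsto\prod\delta(f_i)$.
\item[(U2)] (3.3.6 and 3.2.1 in \cite{N2}.) Left $\UU$-modules are the same as \emph{HS-modules}, i.e.\ $A$-modules on which HS-derivations act subject to the above relations. The tensor product over $A$ of two of them is again one, with $T_{D,\alpha}$ acting as $\sum_{\beta+\gamma=\alpha}T_{D,\beta}\otimes T_{D,\gamma}$.
\end{itemize}

\subsection{Divided powers and Hopf algebras}

We call a monomial \emph{reduced} if all its exponents are smaller than $p$.

\begin{lemma}\label{lem:gamma}
Let $W$ be a finite dimensional vector space over a field $K$ of characteristic $p$. For each $i\geq0$, let $(\delta_{ij})_j$ be a linearly independent family in $W$. Then the reduced monomials in the $\gamma_{p^i}(\delta_{ij})$ are linearly independent in $\Gamma_K(W)$.
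\end{lemma}

\begin{proof}
We may assume that each family is a basis. The $\gamma_{p^i}(\delta_{ij})$ then generate $\Gamma_K(W)$ and their $p$-th powers vanish, so the reduced monomials span. By base $p$ expansion, the number of those of degree $n$ is $\dim\Gamma_K^n(W)$.
\end{proof}

\numero\label{n:borel}
Let $H$ be a connected graded commutative Hopf algebra, with finite dimensional components, over a field $\kappa$ of characteristic $p$. If $\kappa$ is perfect, Borel's theorem \cite[7.8, 7.11]{MM} (applied after doubling degrees) says that the graded algebra $H$ is a tensor product of algebras $\kappa[x]$ and $\kappa[x]/(x^{p^m})$.

Now let $\kappa$ be arbitrary. Suppose that $H$ is generated by homogeneous elements $x$ with $x^p=0$ whose degrees are powers of $p$. Extending scalars, we see that the reduced monomials in a minimal system of such generators form a basis of $H$. If $c_i$ of these generators have degree $p^i$, we say that $H$ has \emph{type} $(c_i)$. Its Hilbert series is then
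$$\prod_{i\geq0}f_i(t)^{c_i},\qquad f_i(t)=1+t^{p^i}+\dots+t^{(p-1)p^i}.$$

\section{Hasse--Schmidt derivations in positive characteristic}

\subsection{Generators of the enveloping algebra}

Results close to the next lemma are in \cite[Theorem 3.14]{T1} and \cite{NT}. Our proof uses the link between divided power sequences and the freeness of quasi-symmetric functions, which goes back to Ditters and Hazewinkel (see \cite{Ha}).

\begin{lemma}\label{lem:lead}
Let $D$ be a HS-derivation on $\Delta$, and let $\beta$ and $m\geq 1$ satisfy $|\beta|=\ell(D)$ and $m\beta\in\Delta$. Then $D_\beta$ is an $m$-integrable derivation.
\end{lemma}

\begin{proof}
Let $H$ be the free associative $\FF_p$-algebra on symbols $Z_\alpha$, $|\alpha|\geq\ell(D)$, graded by $\N^r$. Give it the coproduct for which $Z(\bfs)=1+\sum Z_\alpha\bfs^\alpha$ is group-like. Evaluation on the group-like series $Z(\bfs_1)\cdots Z(\bfs_n)$, in disjoint sets of variables, gives algebra maps from the graded dual $H^*$ to polynomial rings. Every word in the $Z_\alpha$ is a coefficient of one of these series, so $H^*$ is reduced. By \ref{n:borel} it is a polynomial ring, and we can choose $\N^r$-homogeneous free generators.

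Define an algebra map $\psi:H^*\to\FF_p[t]$ by $\psi(x)=x(Z_\beta)t$ on these generators. It is homogeneous if $t$ has degree $\beta$. So there are $h_n\in H$ of degree $n\beta$ with $\psi(x)=\sum x(h_n)t^n$ for all $x\in H^*$. The series $\sum h_nt^n$ is group-like and $h_1=Z_\beta$. For $n\leq m$, the element $h_n$ only involves $Z_\alpha$ with $\alpha\in\Delta$. Replacing $Z_\alpha$ with $D_\alpha$ in $h_0,\dots,h_m$ gives an $m$-integral of $D_\beta$.
\end{proof}

\begin{prop}\label{prop:gen}
The following properties hold:
\begin{enumerate}
\item[(a)] The $A$-module $\UU^n$ is spanned by the $T_{E,\alpha}$ with $|\alpha|\leq n$.
\item[(b)] The $A$-algebra $\gr\UU$ is generated by the $\chi_q(\delta)$ with $e\geq0$, $\delta\in L_e$.
\item[(c)] We have $\chi_q(\delta)^p=0$ for all $\delta\in L_e$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $D$ be a HS-derivation on $\Delta=\{\beta\leq\alpha\}$ and put $\ell=\ell(D)$. For each $\beta\in\Delta$ with $|\beta|=\ell$, choose an $m$-integral $E^\beta$ of $D_\beta$, where $m$ is maximal with $m\beta\in\Delta$. Multiplying $D$ by the inverses of the $E^\beta(\bfs^\beta)$ increases $\ell(D)$. By iteration, $D$ is a product of factors $E^\beta(\bfs^\beta)$ with $|\beta|\geq\ell$ and $E^\beta$ uni-variate. Hence $T_{D,\alpha}$ is a sum of products $\prod T_{E^\beta,n_\beta}$ with $\sum n_\beta\beta=\alpha$, and so with $\sum n_\beta\leq|\alpha|/\ell$.

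Part (a) now follows from the Leibniz relation and from $T_{E,\alpha}T_{E',\alpha'}=T_{E\boxtimes E',(\alpha,\alpha')}$. We also see that the $\chi_n(\delta)$ generate $\gr\UU$. If $n=\sum n_ip^i$ in base $p$, then $\chi_n(\delta)$ is a multiple of $\prod\chi_{p^i}(\delta)^{n_i}$ by (U1). This gives (b).

For (c), take a $(pq-1)$-integral $E$ of $\delta$, by (\ref{eq:leaps}). On $\{0,\dots,q\}^p$ we have $(s_1+\dots+s_p)^{pq}=0$, so $E(s_1+\dots+s_p)$ is defined. It differs from $E(s_1)\cdots E(s_p)$ by a factor $F$ with $\ell(F)\geq2$, and $T_{F,\gamma}\in\UU^{|\gamma|-1}$ for $\gamma\neq0$. Apply $T$ and compare the coefficients of $(s_1\cdots s_p)^q$. We obtain $T_{E,q}^p\in\UU^{pq-1}$.
\end{proof}

\subsection{HS-modular algebras}

Let $D$ be a $q$-integral of $\delta$. By (\ref{eq:frob}), $D_q$ restricts to a $k$-derivation $\delta^{[q]}$ of $A_e$ with $\delta^{[q]}(f^q)=\delta(f)^q$, and $\ad(b)D_q=\delta^{[q]}(b)$ for $b\in A_e$. The set $M_e=\{\delta^{[q]}\mid\delta\in L_e\}$ is a finitely generated $A^q$-module.

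\begin{defi}
We say that $A$ is \emph{HS-modular} over $k$ if, for every $e\geq0$, the $A^q$-module $M_e$ is projective and the natural map $A\otimes_{A^q}M_e\to\Der_k(A_e,A)$ is bijective.
\end{defi}

\begin{defi}
A \emph{frame} at a prime $\fm$ is a family $\delta_{ij}\in L_i$, $i\geq0$, $1\leq j\leq r_i$, with the following property: for each $i$ and each associated prime $\fq\subset\fm$, the $\delta_{ij}$ are linearly independent in $\Der_k(A,\kappa(\fq))$.
\end{defi}

Given any family $\delta_{ij}\in L_i$, we choose $p^i$-integrals $D^{ij}$ and put $y_{ij}=D^{ij}_{p^i}$, with degree $p^i$. We denote by $y_a$ the reduced monomials in the $y_{ij}$, with factors in increasing lexicographic order of $(i,j)$. A monomial has \emph{level $e$} if it only involves indices $i<e$. In that case $y_a\in\DD^{(e)}$.

\begin{lemma}\label{lem:frame}
For a frame at $\fm$, the following properties hold over $A_\fm$:
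\begin{enumerate}
\item[(a)] For all $i$ and $e$, the maps $f\mapsto\delta_{ij}(f)^q$, $1\leq j\leq r_i$, are linearly independent.
\item[(b)] The symbols of the $y_a$, taken in degree $\deg y_a$, are linearly independent.
\item[(c)] Let $y'_a$ be the restriction of $y_a$ to $A_e$. If $y_a$ involves an index $i<e$, then $y_a'=0$. The remaining $y'_a$ are operators $A_e\to A$ of order $(\deg y_a)/q$ with linearly independent symbols.
\end{enumerate}
\end{lemma}

\begin{proof}
If finitely many $A$-valued functions are linearly independent modulo $\fq$, their matrix of values has a maximal minor outside $\fq$, and so does the matrix of $q$-th powers. If this holds for all associated primes $\fq\subset\fm$, both families are independent over $A_\fm$. This gives (a), and also (b) by Lemma \ref{lem:gamma}.

The vanishing in (c) follows from (\ref{eq:frob}). In the remaining case $y_a(f^q)=z_a(f)^q$, where $z_a$ is the corresponding monomial in the $D^{ij}_{p^{i-e}}$. So the symbol of $y'_a$ at $(f_1^q,\dots,f_n^q)$ is the $q$-th power of the symbol of $z_a$ at $(f_1,\dots,f_n)$, and Lemma \ref{lem:gamma} applies again.
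\end{proof}

\begin{exam}\label{ex:box}
Let $\Delta=\{\alpha\in\N^r\mid\alpha_j<q_j\ \forall j\}$, where $q_j\in\{p,p^2,\dots,\infty\}$. Assume that some HS-derivation $E$ on $\Delta$ induces isomorphisms $\PP^n\simeq A[[\bfs]]_\Delta/\langle\bfs\rangle^{n+1}$ for all $n$. We claim that $A$ is HS-modular.

The $E_\alpha$ form a basis of $\DD$, and the linear components $\delta_1,\dots,\delta_r$ of $E$ are dual to a basis of $\Omega_{A/k}$. The $A$-module $A\otimes_{A_e}A\simeq A[[\bfs]]_\Delta/(s_1^q,\dots,s_r^q)$ is free. Looking at Fitting ideals, we deduce that $A$ is projective over $A_e$, so $A_e$ is a direct summand of $A$. Hence each derivation $A_e\to A$ extends to an element of $\DD$, and is a combination of the $E_{q\alpha}|_{A_e}$. As in Lemma \ref{lem:frame} (c), only $|\alpha|=1$ can occur. So the $\delta_j^{[q]}$ with $q_j>q$ form a basis of $\Der_k(A_e,A)$. If $\delta=\sum a_j\delta_j\in L_e$, then $\delta(f)^q=\sum a_j^q\delta_j(f)^q$. Therefore the coordinates of $\delta^{[q]}$ are the $a_j^q$ with $q_j>q$, which proves the claim. We also get $a_j^q=0$ whenever $q_j\leq q$, so $A$ is not HS-smooth if some $q_j$ is finite.

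This applies to the following algebras:
\begin{enumerate}
\item[(i)] $A=k[x_1,\dots,x_r]/(x_1^{q_1}-a_1,\dots,x_r^{q_r}-a_r)$, with $a_j\in k$ and $E(x_j)=x_j+s_j$.
\item[(ii)] The coordinate ring of an affine group scheme $G$ of finite type over a perfect field. The completed local ring of $G$ at the identity has the form $k[[\bfs]]_\Delta$ \cite[VII$_{\rm B}$, \S5]{SGA3}. We take for $E$ the right translation by this formal group. The required isomorphisms come from the automorphism $(g,h)\mapsto(g,gh)$ of $G\times G$.
\end{enumerate}
\end{exam}

\section{Main results}

\subsection{The case of HS-modular algebras}

\begin{thm}\label{thm:if}
If $A$ is HS-modular, then $\upsilon:\UU\to\DD$ is an isomorphism of filtered algebras. In particular, HS-modules and $\DD$-modules coincide.
\end{thm}

\begin{proof}
Fix a maximal ideal $\fm$. Choose $\delta_{ij}\in L_i$ such that the $\delta_{ij}^{[p^i]}$ form a basis of $(M_i)_\fm$, and hence of $\Der_k(A_i,A)_\fm$. This is a frame. Indeed, a dependence modulo an associated prime $\fq$, raised to the power $p^i$ and multiplied by an element with annihilator $\fq$, would give a non-trivial relation among the $\delta_{ij}^{[p^i]}$.

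\smallskip
\noindent\emph{Step 1: the $y_a$ of level $e$ form a basis of $\DD^{(e)}_\fm$.} They are independent by Lemma \ref{lem:frame} (b). We localize at $\fm$ and argue by induction on $e$, the case $e=0$ being clear. Put $\partial_j=\delta_{ej}^{[q]}$.

Let $P\in\DD^{(e+1)}$. The algebra $A_e$ is finitely generated over $A_{e+1}$, and $\ad(b)^pP=0$ for $b\in A_e$. So $P$ has finite order $n$ as an operator of the $A_e$-module $A$. Its symbol is a symmetric multiderivation of $A_e$ with values in the free $A$-module $\DD^{(e)}$. Expanding one variable at a time, we get
$$\ad(b_1)\cdots\ad(b_n)P=\sum\partial_{j_1}(b_1)\cdots\partial_{j_n}(b_n)\,P_{j_1\dots j_n},$$
with unique coefficients $P_{j_1\dots j_n}\in\DD^{(e)}$, symmetric in the indices.

If $n\geq p$, set $b_1=\dots=b_p$. The left side vanishes, and on the right only the terms with $j_1=\dots=j_p$ survive. By Lemma \ref{lem:frame} (a), a coefficient is zero whenever some index occurs $p$ times. Write $P_\alpha$ for the coefficient in which each $j$ occurs $\alpha_j<p$ times. Then
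$$P-\sum_\alpha\frac1{\alpha!}P_\alpha\prod_jy_{ej}^{\alpha_j}$$
has order $<n$ over $A_e$, and we conclude by induction on $n$.

\smallskip
\noindent\emph{Step 2: the $\chi_{p^i}(\delta_{ij})$ generate $(\gr\UU)_\fm$.} Modulo decomposable elements, the map $\chi_q:L_e\to\gr\UU$ is additive and $q$-semilinear. In particular we may multiply derivations by elements outside $\fm$, so that the identities below hold over $A$. By Proposition \ref{prop:gen} (b), it suffices to prove the case $i=e$ of the following assertion:
\begin{center}
if $i\leq e$, $\nu\in L_e$ and $\nu^{[p^i]}=0$, then $\chi_q(\nu)$ is decomposable in $(\gr\UU)_\fm$.
\end{center}
We use induction on $i$. For $i=0$ we have $\nu=0$. For $i>0$, write
$$\textstyle\nu=\sum_ja_j\delta_{i-1,j}+\nu'\quad\text{with}\quad\nu'^{[p^{i-1}]}=0.$$
Then $\sum_ja_j^{p^i}\delta_{i-1,j}(f)^{p^i}=0$ for all $f$, so $a_j^{p^i}=0$ by Lemma \ref{lem:frame} (a). Hence $s\mapsto a_js$ defines a substitution map $A[s]/(s^{p^i})\to A[s]/(s^{q+1})$. Applying it to a $(p^i-1)$-integral of $\delta_{i-1,j}$, we see that $a_j\delta_{i-1,j}\in L_e$ and $\chi_q(a_j\delta_{i-1,j})=0$. So $\nu'\in L_e$, and the induction hypothesis applies to $\nu'$.

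\smallskip
By Step 2 and Proposition \ref{prop:gen} (c), the reduced monomials in the $\chi_{p^i}(\delta_{ij})$ span $(\gr\UU)_\fm$. By Step 1 and Lemma \ref{lem:frame} (b), their images form a basis of $(\gr\DD)_\fm$. So $\gr\upsilon$ is bijective.
\end{proof}

\subsection{Consequences of surjectivity}\label{ss:surj}

In this subsection $k$ is a perfect field, $A$ is essentially of finite type over $k$, and $\gr\upsilon$ is surjective. Note that $A_e=A^q$. The use of $\DD$-stable ideals in the next lemma follows Traves' approach to Nakai's conjecture \cite{Tr}.

\begin{lemma}\label{lem:codim}
Let $\fp$ be a prime containing a minimal prime $\fq$. Assume that $\fp$ is an associated prime, or that $\height(\fp/\fq)=1$. Then all the $\PP^n_\fp$ are free, and $A_\fp$ is free over $A_\fp^q$ for all $q$.
\end{lemma}

\begin{proof}
Let $F$ be one of the $A$-modules $\PP^n$ or $A\otimes_{A_e}A$. It suffices to show that $F_\fp$ is free, because the Fitting ideals of $A\otimes_{A_e}A$ are extended from those of the $A_e$-module $A$.

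A HS-derivation on a finite co-ideal is an automorphism of the $k[[\bfs]]_\Delta$-algebra $A\otimes_kk[[\bfs]]_\Delta$, and the formation of $F$ commutes with this base change. So the Fitting ideals of $F$, their annihilators, and all products of such ideals are stable under HS-derivations. Hence they are stable under $\DD$.

For large $q$ the ring $A_\fq^q$ is a field, so $A_\fq$ is a simple $\DD_\fq$-module. Therefore $F_\fq$ is free, say of rank $r$, and the ideal $J=\Fitt_r(F)\cdot\Ann\Fitt_{r-1}(F)$ contains some $f\notin\fq$. Replace $A$ with $A_\fp$. We will find $u\neq0$ such that $u\in\DD\cdot f^m\subset J^m$ for all $m$. Krull's intersection theorem then gives $J=A$, so $F$ is free.

If $\fp$ is associated, take $u\neq0$ with $\fp u=0$. For large $q$, the class of $f^m$ in $A/\fp^{[q]}$ is non-zero. This quotient is a vector space over the residue field of $A^q$. So some $A^q$-linear map $A\to A$ sends $f^m$ to $u$.

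If $\height(\fp/\fq)=1$, let $R$ be the normalization of $A/\fq$. It is a semi-local Dedekind domain, finite over $A$. The module $\Hom_A(R,A)$ is non-zero at $\fq$, so we can choose $h$ in it and $b\in R$ with $u=h(b)\neq0$. For large $q$, the element $f^m$ is unimodular in the free $R^q$-module $R$. So some $R^q$-linear map $\psi:R\to R$ sends $f^m$ to $b$. The composition of $A\to R$ with $h\psi$ is $A^q$-linear and sends $f^m$ to $u$.
\end{proof}

\numero\label{n:open}
Fix $q_0=p^{e_0}$ such that $S=A^{q_0}$ is reduced. The $q_0$-th power identifies $A_{\rm red}$ with $S$. Let $X^\circ\subset\Spec A$ be the open set where $A$ is locally free over both $S$ and $S^p$. On $X^\circ$ the ring $S$ is flat over $S^p$, hence regular by Kunz's theorem \cite{Ku}, and $A$ is Cohen--Macaulay.

By Lemma \ref{lem:codim}, $A$ has no embedded primes, and the complement of $X^\circ$ has codimension $\geq2$ in every irreducible component. So the sections of $S$ over $X^\circ$ form the normalization of $S$. Since $A$ embeds in a finite free $S$-module, the ring $\widetilde A=\Gamma(X^\circ,\OO)$ is finite over $A$.

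\numero\label{n:generic}
Let $\fq$ be a minimal prime, $K=\kappa(\fq)$, and $d$ the transcendence degree of $K$ over $k$. By Lemma \ref{lem:codim}, $\DD_K:=K\otimes_A\DD$ is the space of differential operators $A\to K$, and $\gr\DD_K=K\otimes\gr\DD$ is a subalgebra of $\Gamma_K(W)$. Let $KL_i\subset W$ be the span of $L_i$ and put $r_i=\dim KL_i$.

Choose a basis $(\epsilon_j)$ of $W$ adapted to the flag $(KL_i)$. By Proposition \ref{prop:gen} (b), $\gr\DD_K$ is spanned by the products $\prod\gamma_{a_j}(\epsilon_j)$ such that $a_j<p^i$ whenever $\epsilon_j\notin KL_i$. Its Hilbert series is $\prod f_i^{r_i}$.

The symbol of an $A^q$-linear operator is killed by all the $(df)^q$, so it only involves indices $a_j<q$. Hence the symbols of $\DD_K^{(e)}=\Hom_{A^q}(A,K)$ form the subalgebra generated by the elements of degree $<q$. This subalgebra has dimension $p^{r_0+\dots+r_{e-1}}$. Its top component is a line, in degree
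$$N_e=(p-1)\sum_{i<e}p^ir_i.$$
By Nakayama's lemma, $\DD_\fq^{(e)}\subset\DD_\fq^{N_e}$.

The dimension of $\DD_K^{(e)}$ is also the rank of $A_\fq$ over $A_\fq^q$, so $r_i=d$ for $i\geq e_0$. For these $i$, (\ref{eq:frob}) shows that $L_i$ preserves the nilradical. Therefore $KL_i=\Der_k(K)$.

\medskip
Now let $V$ be a discrete valuation ring of $K$ containing $A/\fq$, with valuation $v$. We write $VL_i\subset W$ and $V\DD^n\subset\DD_K$ for the $V$-spans, and $\DD_V=\bigcup_nV\DD^n$. Let $Y$ be the intersection of $X^\circ$ with $\Spec A/\fq$. It is regular.

\begin{prop}\label{prop:cartier}
The following properties hold:
\begin{enumerate}
\item[(a)] $VL_i=VL_{e_0}$ for all $i\geq e_0$.
\item[(b)] Let $\delta_1,\dots,\delta_d\in L_{e_0}$ form a basis of $VL_{e_0}$, and let $Y_\delta\subset Y$ be the open set where they form a basis of the tangent sheaf. Then $\Gamma(Y_\delta,\OO_Y)\subset V$.
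\end{enumerate}
\end{prop}

\begin{proof}
Choose $x_1,\dots,x_d\in A$ forming a separating transcendence basis of $K$, with dual derivations $\partial_j$. Choose an $S$-linear map $\lambda:A\to S$ whose image in $\DD_K$ has order exactly $N_{e_0}$. This is possible because such maps span $\DD_K^{(e_0)}$. Choose $u$ in the conductor of $A_{\rm red}$ which is non-zero on $Y$ and vanishes on the other components.

Let $e>e_0$ and $q'=q/q_0$. The Cartier operator identifies $\omega_Y^{1-q'}$ with the sheaf of $\OO_Y^{q'}$-linear maps $\OO_Y\to\OO_Y^{q'}$ \cite[\S1.3]{BK}. A global section $\theta=g\,(\partial_1\wedge\dots\wedge\partial_d)^{q'-1}$ corresponds to
$$\phi_\theta(f)=\partial_1^{(q'-1)}\cdots\partial_d^{(q'-1)}(gf),$$
where the $\partial_j^{(n)}$ are the divided power derivatives. The operator $\phi_\theta$ preserves the normalization $\Gamma(Y,\OO_Y)$ of $A/\fq$, so $u\phi_\theta$ is an operator of $A_{\rm red}$. Transport it to $S$ and compose it with $\lambda$. We obtain an operator $P\in\DD^{(e)}$ which vanishes at the other minimal primes. Hence $P\in\DD^{N_e}$.

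We have $\prod_j\ad(x_j)^{q-q_0}P=\prod_j\ad(x_j^{q_0})^{q'-1}P=(ug)^{q_0}\lambda$ in $\DD_K$. Since the symbols of degree $N_e$ of $\DD_K^{(e)}$ form a line, it follows that
$$\sigma_{N_e}(P)=(ug)^{q_0}\,\sigma(\lambda)\prod_j\gamma_{q-q_0}(\partial_j).$$

Next choose bases $\delta_{ij}\in L_i$ of the modules $VL_i$, with $\delta_{e_0j}=\delta_j$. For $i\geq e_0$ put $w_i=\det(\delta_{ij}(x_l))$. The sequence $v(w_i)$ is non-decreasing. The reduced monomials in the $\gamma_{p^i}(\delta_{ij})$ form a basis of $\gr\DD_K$. By Proposition \ref{prop:gen} (b) and induction on the degree, their $V$-span contains the image of $\gr\DD$. So $\sigma_{N_e}(P)\in Vm_e$, where
$$m_e=\prod_{i<e}\prod_j\gamma_{p^i}(\delta_{ij})^{p-1}.$$
The map $\gamma_{p^i}$ is $p^i$-semilinear modulo products of elements of smaller degree, and $m_i$ kills these products. Moreover, a linear change of variables multiplies the socle of $K[z_1,\dots,z_d]/(z_1^p,\dots,z_d^p)$ by the $(p-1)$-th power of its determinant, as one checks on elementary and diagonal matrices. Therefore, up to a factor in $\FF_p^\times$,
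$$m_e=m_{e_0}\prod_{i=e_0}^{e-1}w_i^{p^i(p-1)}\prod_j\gamma_{q-q_0}(\partial_j).$$
We obtain a constant $c$, independent of $e$ and $\theta$, such that
\begin{equation}\label{eq:val}
q_0\,v(g)+c\ \geq\ \sum_{i=e_0}^{e-1}p^i(p-1)\,v(w_i).
\end{equation}

Let $0\neq b\in\Gamma(Y_\delta,\OO_Y)$ and $w=\delta_1\wedge\dots\wedge\delta_d$. There is $n\geq1$ such that $bw^n$ is regular on $Y$. So we may take $\theta=b^{\lfloor(q'-1)/n\rfloor}w^{q'-1}$, and (\ref{eq:val}) becomes
$$q_0\Big\lfloor\frac{q'-1}n\Big\rfloor v(b)+c\ \geq\ \sum_{i=e_0}^{e-1}p^i(p-1)\big(v(w_i)-v(w_{e_0})\big)\ \geq\ 0.$$
Letting $e\to\infty$ gives $v(b)\geq0$, which is (b). The case $b=1$ gives (a).
\end{proof}

The $V$-module $\DD_V\cap\DD_K^n$ is contained in $\Hom_A(\PP^n,V)$. So it is free of rank $\dim\DD_K^n$, and it is saturated in $\DD_V$. It contains $V\DD^n$, and we now bound it from the other side.

\begin{prop}\label{prop:bounded}
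There is $n_0\geq 0$ such that $\DD_V\cap\DD_K^n\subset V\DD^{n+n_0}$ for all $n$.
\end{prop}

\begin{proof}
The module $\DD_V\cap\DD_K^{(e_0)}$ is finitely generated, so it lies in some $V\DD^{n_0}$. Let $P\in V\DD^m\cap\DD_K^n$, with $m\geq n$. By Proposition \ref{prop:cartier} (a), $VL_{e_0}$ has a basis $\delta_1,\dots,\delta_d\in L_{e_0}$ admitting $m$-integrals $D^1,\dots,D^d$. For $a\in\N^d$ with $q_0|a|\leq m$, put $Z_a=D^1_{q_0a_1}\cdots D^d_{q_0a_d}$. By the description of symbols in \ref{n:generic}, we can write
$$P=\sum_{q_0|a|\leq n}P_aZ_a,\qquad P_a\in\DD_K^{(e_0)}.$$
It suffices to prove that all $P_a$ lie in $\DD_V$. For $f\in A$ and $g\in S$, (\ref{eq:frob}) gives
$$P(fg)=\sum_bQ_b(f)Z_b(g),\qquad Q_b=\sum_{a\geq b}P_aZ_{a-b}.$$
On the other hand, by Proposition \ref{prop:gen} (a), $P(fg)$ is a sum of terms $P'(f)E_\beta(g)$, where $P'\in\DD_V$, $E$ is a HS-derivation and $|\beta|\leq m$.

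Under the identification of $S$ with $A_{\rm red}$, each $E_\beta|_S$ is an operator of order $\leq m/q_0$. The $Z_b|_S$ become the $D^1_{b_1}\cdots D^d_{b_d}$, which form a basis of these operators over $Y_\delta$. By Proposition \ref{prop:cartier} (b), the map $E_\beta|_S:S\to K$ is a $V$-linear combination of the $Z_b|_S$. The latter are linearly independent over $K$, so $Q_b\in\DD_V$ for all $b$. Since $\DD_V$ is a right $\DD$-module, descending induction on $|b|$ gives $P_b\in\DD_V$.
\end{proof}

\subsection{The converse}

In this subsection $A$ is essentially of finite type over a field $k$, and $\upsilon$ is an isomorphism of filtered algebras.

\numero\label{n:hopf}
Let $\UU$ act on $1\otimes1\in\UU\otimes_A\UU$, as in (U2), and identify $\UU$ with $\DD$. We obtain an $A$-linear map
\begin{equation}\label{eq:mu}
\mu:\DD\to\DD\otimes_A\DD,\qquad \mu(E_\alpha)=\sum_{\beta+\gamma=\alpha}E_\beta\otimes E_\gamma .
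\end{equation}
Let $\fp$ be a prime with residue field $\kappa$. Put $C=\kappa\otimes_A\DD$, and let $C^n$ be the image of $\kappa\otimes\DD^n$. It is spanned by the $E_\alpha$ with $|\alpha|\leq n$, so $\mu$ makes $C$ a filtered coalgebra. Since $C$ is a filtered right $\DD$-module, $\gr C$ is also a quotient algebra of $\kappa\otimes\gr\DD$. Formula (\ref{eq:mu}) for external products shows that the two structures on $\gr C$ are compatible. Thus $\gr C$ is a connected Hopf algebra, and by Proposition \ref{prop:gen} it has a type $(c_i)$ in the sense of \ref{n:borel}.

\begin{prop}\label{prop:proj}
The $A$-module $\gr\DD$ is projective and $A$ satisfies Serre's condition $(S_2)$. At primes of height $\leq1$, the $\PP^n$ are free and $A$ is free over every $A_e$.
\end{prop}

\begin{proof}
We only use the existence of $\mu$ satisfying (\ref{eq:mu}) on a family of HS-derivations, closed under $\boxtimes$, whose components $E_\alpha$, $|\alpha|\leq n$, span $\DD^n$. This property survives the extension of scalars to the perfect closure of $k$, and the conclusions descend. So we assume that $k$ is perfect. Then \S\ref{ss:surj} applies, and the last assertion follows from Lemma \ref{lem:codim}.

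Let $\fp$ be a non-minimal prime. On each irreducible component, $N_e-dq$ is constant for $e\geq e_0$. We call a component through $\fp$ \emph{dominant} if, for large $e$, its number $N_e$ is maximal among the components through $\fp$. On each component through $\fp$ there are discrete valuation rings $V$ dominating $(A/\fq)_\fp$, and their intersection is the normalization of this ring.

\smallskip
\noindent\emph{Step 1: Hilbert series.} Let $V$ be such a ring, with residue field $\kappa_V$. Put $C_V=\kappa_V\otimes_V\DD_V$, filtered by the images $C_V^n$ of the $V\DD^n$. By Proposition \ref{prop:bounded},
\begin{equation}\label{eq:growth}
\dim C_V^n\leq\dim\DD_K^n\leq\dim C_V^{n+n_0}.
\end{equation}
The rule $P(fg)=\sum P'(f)P''(g)$ defines a coproduct on $\DD_K$, which restricts to $\DD_V$ by the Leibniz identities. The surjection $\rho:\kappa_V\otimes_\kappa C\to C_V$ is a map of coalgebras and of right $\DD$-modules. So $\gr C_V$ is a quotient Hopf algebra of $\kappa_V\otimes\gr C$, of some type $(\bar c_i)$ with $\bar c_i\leq c_i$.

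Assume that the component is dominant. We claim that $\bar c_i=c_i=r_i$ for all $i$. Put $\varepsilon_e=\sum_{i<e}(r_i-\bar c_i)$. The basis monomials of level $e$ of $\gr C_V$ lift to elements of $\DD^{(e)}$ which are independent in $C_V$, and hence in $\DD_K^{(e)}$. So $\varepsilon_e\geq0$ for all $e$.

The top basis monomial of level $e$ of $\gr C$ also lifts to $\DD^{(e)}$. Since $A$ has no embedded primes, dominance gives $\DD^{(e)}_\fp\subset\DD_\fp^{N_e}$ for large $e$. Comparing degrees, we get
\begin{equation}\label{eq:weight}
\sum_{i<e}p^i\bar c_i\leq\sum_{i<e}p^ic_i\leq\sum_{i<e}p^ir_i\qquad(e\gg0).
\end{equation}
Summation by parts gives $p^{e-1}\varepsilon_e\geq\sum_{0<i<e}(p^i-p^{i-1})\varepsilon_i$ for large $e$.

Suppose that some $\varepsilon_i$ is positive. Then there is $e_1$ such that $\varepsilon_e\geq1$ for all $e>e_1$. Let $h$ and $\bar h$ be the Hilbert series of $\gr\DD_K$ and $\gr C_V$. For $0<t<1$ we have $f_{i-1}\geq f_i\geq1$, and (\ref{eq:growth}) yields
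$$t^{-n_0}\ \geq\ \frac{h(t)}{\bar h(t)}=\lim_{e\to\infty}f_{e-1}^{\varepsilon_e}\prod_{0<i<e}\Big(\frac{f_{i-1}}{f_i}\Big)^{\varepsilon_i}\ \geq\ f_{e_1}(t).$$
Letting $t\to1$ gives $1\geq p$, which is absurd. So $\bar c_i=r_i$ for all $i$, and then $c_i=r_i$ by (\ref{eq:weight}).

In particular $\rho$ is bijective. Choose $\delta_{ij}\in L_i$ such that the $\gamma_{p^i}(\delta_{ij})$ minimally generate $\gr C$, and form the operators $y_a$. Those of degree $\leq n$ are independent in $C_V$, and there are $\dim\DD_K^n$ of them. So they form a basis of $\DD_V\cap\DD_K^n$, for every $V$ as above on a dominant component.

\smallskip
\noindent\emph{Step 2: all components through $\fp$ are dominant.} We need an estimate. Let $B$ be an artinian quotient of $A_\fp$, and let $\tau$ be the transcendence degree of $\kappa$ over $k$. Then
\begin{equation}\label{eq:length}
\operatorname{length}\DD^n_{B/k}=O(n^\tau).
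\end{equation}
Indeed, $\kappa\otimes_B\PP^n_{B/k}$ is the quotient of the noetherian ring $\kappa\otimes_kB$, which has dimension $\leq\tau$, by the $(n+1)$-th power of a maximal ideal. Note that $\tau<d$ on every component through $\fp$.

Suppose that some prime lies on two components whose numbers $N_e$ differ for large $e$. Take $\fp$ minimal with this property and localize at $\fp$. Let $I_1$ and $I_2$ be the intersections of the primary components of $(0)$ belonging to the dominant components and to the others, respectively. These ideals are $\DD$-stable, $I_1\cap I_2=0$, and $B=A/(I_1\oplus I_2)$ is artinian.

Let $V'$ be a valuation ring as above on a non-dominant component. If $P\in\DD^n$ induces zero on $B$, then $P=P_1+P_2$ with $P_i\in\DD^n$ and $P_i(A)\subset I_i$. The operator $P_1$ vanishes on the dominant components, so its class in $C$ is zero by the injectivity of $\rho$. The operator $P_2$ vanishes on the component of $V'$. Hence $P$ is zero in $C_{V'}$. By (\ref{eq:length}) we get $\dim C_{V'}^n=O(n^\tau)$, which contradicts (\ref{eq:growth}).

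\smallskip
\noindent\emph{Step 3: projectivity.} By Steps 1 and 2, the $y_a$ of degree $\leq n$ form a basis of $\DD^n_\fq$ for each minimal prime $\fq\subset\fp$. Modulo $\fq$, the coordinates of any $P\in\DD$ lie in all the rings $V$, so they are integral over $(A/\fq)_\fp$.

Let $\fq\subset\fp'\subset\fp$ with $\fp'\in X^\circ$, and let $e\geq e_0$. The ring $(A/\fq)_{\fp'}$ is normal and $\DD^{(e)}_{\fp'}$ is free. So the $y_a$ of level $e$ form a basis of this module modulo $\fq$, and hence of the module itself. Thus the coordinates of every $P\in\DD_\fp$ lie in $\widetilde A_\fp$.

Let $\Lambda\subset\widetilde A_\fp/A_\fp$ be the submodule generated by all these coordinates. The $y_a$ span $C$, so $\DD_\fp=\sum A_\fp y_a+\fp\DD_\fp$, and therefore $\Lambda=\fp\Lambda$. Since $\Lambda$ is finitely generated by \ref{n:open}, it is zero. So the $y_a$ of degree $\leq n$ form a basis of $\DD_\fp^n$ for all $n$, and $(\gr\DD)_\fp$ is free. At minimal primes the same follows from Lemma \ref{lem:codim}.

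\smallskip
\noindent\emph{Step 4: condition $(S_2)$.} Since $A$ is Cohen--Macaulay on $X^\circ$, it suffices to show that $\widetilde A=A$. If not, localize at a minimal prime $\fp$ of the support of $\widetilde A/A$. The conductor $\fc=\Ann(\widetilde A/A)$ is $\fp$-primary. It is $\DD$-stable, because HS-derivations act on both $A$ and $\widetilde A$. For large $n$, (\ref{eq:length}) shows that the rank of $\DD^n$ exceeds the length of $\DD^n_{(A/\fc)/k}$. So there is $P\in\DD^n\setminus\fp\DD^n$ with $P(A)\subset\fc$. Then $\widetilde AP\subset\DD^n$. Since $P$ is part of a basis of $\DD^n$, this forces $\widetilde A=A$, a contradiction.
\end{proof}

\begin{thm}\label{thm:onlyif}
Let $A$ be essentially of finite type over a field $k$ of characteristic $p$. If $\upsilon$ is an isomorphism of filtered algebras, then $A$ is HS-modular.
\end{thm}

\begin{proof}
Fix a maximal ideal $\fm$ and an integer $e$. By Proposition \ref{prop:proj}, at $\fm$ we have $\gr C=\kappa\otimes\gr\DD$. Choose $\delta_{ij}\in L_i$ such that the $\gamma_{p^i}(\delta_{ij})$ minimally generate this algebra. By \ref{n:hopf} and \ref{n:borel}, their reduced monomials form a basis of $(\gr\DD)_\fm$. So the $y_a$ form a basis of $\DD_\fm$.

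The $\delta_{ij}$ form a frame. Indeed, all associated primes are minimal, and at such a prime $K\otimes\gr\DD$ embeds in $\Gamma_K(W)$. A relation $\sum_ja_j\delta_{ij}=0$ in $W$ makes $\sum_ja_j^{p^i}\gamma_{p^i}(\delta_{ij})$ decomposable in $K\otimes\gr\DD$, so all $a_j$ vanish.

Let $\partial\in\Der_k(A_e,A)$, and let $\fp\subset\fm$ have height $\leq1$. At $\fp$, the ring $A_e$ is a direct summand of $A$, so $\partial$ extends to an element of $\DD_\fp$. By Lemma \ref{lem:frame} (c), $\partial$ is then an $A_\fp$-linear combination of the $\delta_{ej}^{[q]}$. These are linearly independent and $A$ satisfies $(S_2)$. So they form a basis of $\Der_k(A_e,A)_\fm$.

It remains to see that they span $(M_e)_\fm$ over $A_\fm^q$. For a HS-derivation $E$, let $E'_\alpha$ be the restriction of $E_\alpha$ to $A_e$. Let $\HH\subset\End_k(A_e)$ be the $A^q$-module spanned by all these restrictions. It contains $M_e$. The rule
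$$T_{E,\alpha}(f\otimes h)=\sum_{\beta+\gamma=\alpha}E_\beta(f)\otimes E'_\gamma h$$
makes $A\otimes_{A^q}\HH$ a HS-module. The product and Leibniz relations are immediate. The substitution relation holds because $E'_\gamma=0$ unless $q\mid\gamma$, and in that case $\varphi(\bfs^\gamma)$ has coefficients in $A^q$. Acting on $1\otimes\mathrm{Id}$, we get a surjective $A$-linear map
$$\DD\simeq\UU\longrightarrow A\otimes_{A^q}\HH,\qquad E_\alpha\longmapsto1\otimes E_\alpha'.$$

Localize at $\fm$, and let $\fn$ be the maximal ideal of $A^q$. The $1\otimes y'_a$ generate $A\otimes_{A^q}\HH$, so $\HH=\sum A^qy'_a+\fn\HH$. By Lemma \ref{lem:frame} (c), each element of $\HH$ is uniquely an $A$-linear combination of the non-zero $y'_a$. Let $\Lambda\subset A/A^q$ be the $A^q$-module generated by all the coefficients which occur. Then $\Lambda=\fn\Lambda$.

We can write $A=A'\otimes_{k'}k$, where $k'\subset k$ is a finite extension of $k^q$ over which $A$ is defined, and $A'$ is a finite extension of $A^q$. So $A/A^q$ is a direct sum of finitely generated $A^q$-modules. Krull's intersection theorem gives $\Lambda=0$. In particular, the elements of $M_e$ have their coordinates in $A^q$.
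\end{proof}

Theorems \ref{thm:if} and \ref{thm:onlyif} together give the theorem of the introduction.

\subsection{Fields and varieties}

Group schemes were treated in Example \ref{ex:box}. We now prove the other statements of the introduction.

\begin{cor}
Let $A/k$ be a finite purely inseparable field extension. Then $\upsilon$ is an isomorphism if and only if $A/k$ is modular, i.e.\ a tensor product of simple extensions.
\end{cor}

\begin{proof}
The ``if'' part follows from Example \ref{ex:box} (i) and Theorem \ref{thm:if}. Conversely, assume that $\upsilon$ is surjective. By Proposition \ref{prop:gen} (b), the ring $\DD=\End_k(A)$ is generated by $A$ and the components of uni-variate HS-derivations. Their common constants are central in $\End_k(A)$, so they lie in $k$. By \cite[Theorem 1]{Sw}, this is equivalent to modularity.
\end{proof}

\begin{cor}
Let $A$ be essentially of finite type and generically smooth over a field $k$ of characteristic $p$. Then $\upsilon$ is an isomorphism of filtered algebras if and only if $A$ is HS-smooth.
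\end{cor}

\begin{proof}
One implication is \cite[Theorem 3.4.6]{N2}. Assume that $\upsilon$ is a filtered isomorphism, so that $A$ is HS-modular. Apply \ref{n:open} over the perfect closure of $k$. There are no embedded primes, so $A$ is geometrically reduced and we can take $e_0=0$. Hence $A$ is smooth at primes of height $\leq1$.

Since $A$ is reduced, $L_e\simeq M_e$ is projective. At a smooth point, $\Der_k(A_e,A)$ is the Frobenius pull-back of $L_0$, so HS-modularity gives $L_e=L_0$ there. Thus, locally, the determinant of the inclusion $L_e\subset L_0$ lies in no prime of height $\leq1$. It is therefore a unit, and $L_e=L_0$.
\end{proof}

\begin{cor}\label{cor:gor}
Let $A$ be a normal domain, essentially of finite type over a perfect field of characteristic $p$, whose canonical class is locally torsion. If $\gr\upsilon$ is surjective, then $A$ is HS-smooth.
\end{cor}

\begin{proof}
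We may assume that $A$ is not a field. Fix a maximal ideal $\fm$, an integer $e$ and a discrete valuation ring $V$ dominating $A_\fm$. We apply Proposition \ref{prop:cartier} with $e_0=0$. By (a), there are $\delta_1,\dots,\delta_d\in L_e$ forming a basis of $VL_0$.

For a suitable $n\geq1$, some $\theta\in\Gamma(Y,\omega_Y^{-n})$ generates $\omega_Y^{-n}$ on $Y\cap\Spec A_\fm$. Write $(\delta_1\wedge\dots\wedge\delta_d)^n=g\theta$ with $g\in A_\fm$. The function $1/g$ is regular on $Y_\delta$, so it lies in $V$ by (b). Hence $g$ is a unit of $A_\fm$. Then the $\delta_j$ form a basis of the reflexive module $(L_0)_\fm$ in codimension one, and so everywhere.
\end{proof}

\subsection{Further questions}

\begin{question}
The proof of Theorem \ref{thm:onlyif} uses that $\gr\upsilon$ is bijective. Is it enough to assume that $\upsilon$ is bijective? Can the hypothesis on the canonical class be removed from Corollary \ref{cor:gor}?
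\end{question}

\begin{question}
Our arguments depend on Frobenius and say nothing in characteristic $0$. If $A$ is of finite type over $\mathbb{C}$ and $\upsilon$ is a filtered isomorphism, must $\Der_{\mathbb C}(A)$ be projective?
\end{question}

\end{document}
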